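\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\ex}{Ex}
\newcommand{\taut}{\tau\mathrm{Aut}}
\newcommand{\jump}[1]{\overset{#1}{\longleftrightarrow}}

\title[Holomorphic Approximation on Closed Manifolds]{Holomorphic Approximation of Symplectic Diffeomorphisms for All Closed Symplectic Manifolds}
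\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed symplectic manifold $M$ is the real locus of a holomorphic symplectic manifold whose real holomorphic symplectic automorphisms are $C^\infty$-dense in the full symplectomorphism group of $M$. The analogous statements hold for all diffeomorphisms, and for volume preserving diffeomorphisms, of every closed manifold of even dimension. No density property is assumed. The complexification is glued from neighborhoods of $M$ along a tree, and the main work is to make it Hausdorff.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Which manifolds have a complexification with enough holomorphic automorphisms to approximate their diffeomorphisms? We show that all closed manifolds of even dimension do, also in the symplectic and in the volume preserving category.

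Let $M$ be a smooth manifold, and let $\alpha$ be a symplectic form, a volume form, or zero. We write $\diff_\alpha(M)$ for the group of all diffeomorphisms preserving $\alpha$. A vector field $V$ is \emph{exact} if $\iota_V\alpha$ is exact. The time-one maps of time dependent exact vector fields form a normal subgroup $\ex(M)$ of $\diff_\alpha(M)$. This is the Hamiltonian group if $\alpha$ is symplectic, and the group of diffeomorphisms isotopic to the identity if $\alpha=0$.

\begin{definition}
A \emph{complexification} of $(M,\alpha)$ is a complex manifold $X$ (Hausdorff and second countable), together with an antiholomorphic involution $\tau$ whose fixed-point set is $M$, and a holomorphic extension of $\alpha$ to $X$ satisfying $\tau^*\alpha=\overline{\alpha}$. The extension is required to be symplectic, a volume form, or zero, respectively. We denote by $\taut_\alpha(X)$ the group of holomorphic automorphisms of $X$ which commute with $\tau$ and preserve $\alpha$.
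\end{definition}

The following notion is due to Deng, Huang, Kutzschebauch and Wold \cite{DHKW}.

\begin{definition}
A group $G\subset\diff(M)$ is \emph{holomorphically approximable} if $M$ has a complexification with a group of automorphisms commuting with $\tau$ whose restriction to $M$ is a dense subgroup of $G$ in the Whitney topology.
\end{definition}

Our main result is:

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected manifold of dimension $2n\ge2$, and let $\alpha$ be a symplectic form, a volume form, or zero. Then $(M,\alpha)$ has a connected complexification $X$ with a countable group $\Gamma\subset\taut_\alpha(X)$ such that, in the $C^\infty$ topology, $\Gamma|_M$ is dense in $\diff_\alpha(M)$ and $\Gamma|_M\cap\ex(M)$ is dense in $\ex(M)$.
\end{theorem}

\begin{corollary}
Every closed connected symplectic manifold has a symplectic complexification which admits Hamiltonian $C^k$-Carleman approximation, in the sense of \cite{Hua}, for all $k$. Its Hamiltonian group and its full symplectomorphism group are holomorphically approximable. So are the group of all diffeomorphisms of a closed connected manifold of even dimension, and the subgroup preserving a given volume form.
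\end{corollary}

There is no condition on the topology or the symmetries of $M$, and the diffeomorphisms need not be isotopic to the identity. For instance, a closed surface of any genus is the real locus of a complex surface whose automorphisms approximate every diffeomorphism in every mapping class.

\smallskip

Carleman approximation by automorphisms was initiated by Kutzschebauch and Wold \cite{KW} for $\RR^s\subset\CC^n$, $s<n$. For Hamiltonian diffeomorphisms it was established by Deng and Wold \cite{DW} on closed coadjoint orbits, by Huang \cite{Hua} on Calogero--Moser spaces, and by Huang and Kutzschebauch \cite{HK} on cotangent bundles of manifolds with a suitably flexible Stein complexification. Berger and Turaev \cite{BT} treated tori, cylinders and $\RR^{2n}$ in the compact-open topology. The general theorems of \cite{DHKW} approximate diffeomorphisms isotopic to the identity, respectively Hamiltonian diffeomorphisms, provided that $M$ has a Stein complexification with a real version of Varolin's density property \cite{Var}. In real algebraic geometry, Koll\'ar and Mangolte \cite{KM} proved that birational diffeomorphisms are dense for rational surfaces. Each of these results starts from a special complex manifold which already has a large group of transformations.

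Here the complex manifold and the group are constructed together. We do not claim that $X$ is Stein. We also do not treat noncompact or odd dimensional manifolds, so Theorem~\ref{thm:main} does not contain the results just quoted.

\smallskip

Let us describe the method. Real analytic diffeomorphisms of $M$ extend to partially defined biholomorphisms of a tube around $M$. Copies of the tube can be glued along these maps, so that a free group acts on the resulting space. This is the classical globalization of a local action, see Palais \cite{Pal} and Abadie \cite{Aba}. In general the space is not Hausdorff, because an orbit may touch the boundary of the tube and then return to the interior. One needs isolating neighborhoods, in the spirit of Conley \cite{Con}, for all words at once.

We obtain them by inserting certain compositions of Hamiltonian flows, called filters. A filter is close to the identity on $M$, but oscillates rapidly away from $M$. The points outside a thin tube which survive two consecutive filters form a set with tiny components, and a boundary can be drawn between these components. The reason is that each filter confines a moving point to half of the dimensions; here we use that $\dim M$ is even. Finally, the commutator argument of Ghys \cite{Ghy} removes the error which the filters cause on $M$.

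\bigskip

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:flat} we prove a rigidity statement for a model in $\CC^{2n}$ (Proposition~\ref{prop:rigid}). Section~\ref{sec:filters} transfers it to $M$. In Section~\ref{sec:local} we approximate diffeomorphisms by strings of filters defined near $M$ (Proposition~\ref{prop:strings}). Section~\ref{sec:global} assembles these strings into the manifold $X$.

\section{Preliminaries}\label{sec:prelim}

From now on $(M,\alpha)$ is as in Theorem~\ref{thm:main}. If $n=1$, a volume form is regarded as a symplectic form. Vector fields may depend piecewise continuously on time; as is well known, this does not enlarge $\ex(M)$.

\subsection{Tubes}
By Whitney's embedding theorem and Moser's argument we may assume that $M$ is a real analytic submanifold of some $\RR^Q$ and that $\alpha$ is real analytic, cf.\ \cite{KL}. Let $Y\subset\CC^Q$ be a small complexification of $(M,\alpha)$, with $\tau$ the complex conjugation and $Y\cap\RR^Q=M$. Put
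\[
Y_\rho=\{x\in Y:|\im x|<\rho\}.
\]
For $\rho\le\rho_0$, with $\rho_0$ small, $Y_\rho$ is a connected, relatively compact tubular neighborhood of $M$ in $Y$. The point of $M$ nearest to $x\in Y_{\rho_0}$ depends continuously on $x$, and its distance from $x$ is at most $2|\im x|$.

By the Cauchy estimates there is a constant $C_Y$ such that a holomorphic map on $Y_\rho$ which is bounded by $e$ is $C_Ye/(\rho-\rho')$-Lipschitz on $Y_{\rho'}$, for $\rho'<\rho\le\rho_0$. An $L$-Lipschitz map commuting with $\tau$ multiplies $|\im x|$ by at most $L$. By the identity theorem, a holomorphic extension $Y_\rho\to Y$ of an element of $\diff_\alpha(M)$ commutes with $\tau$ and preserves $\alpha$.

\begin{lemma}\label{lem:analytic}
If $Y$ is small enough, the following holds in the $C^\infty$ topology on $M$.
\begin{enumerate}[label=(\roman*)]
\item Every element of $\ex(M)$ is a limit of time-one maps of exact vector fields which extend holomorphically to $Y$.
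\item Real analytic elements are dense in $\diff_\alpha(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\alpha\neq0$, approximate the coexact primitive of $\iota_V\alpha$ by forms with polynomial coefficients. If $\alpha=0$, approximate $V$ by polynomial maps and apply the orthogonal projection onto $TM$, which extends holomorphically to $Y$.

(ii) Approximate the given map by an analytic diffeomorphism $f$. Then $f^*\alpha-\alpha$ is exact, analytic and small. Its coexact primitive for the induced analytic metric is analytic and small, by elliptic regularity. Moser's argument corrects $f$ by an analytic diffeomorphism close to the identity.
\end{proof}

\subsection{Separation}
We will draw boundaries by means of the following observation.

\begin{lemma}\label{lem:sep}
Let $0<a<b<\rho_0$, and let $\Lambda\subset O\subset Y$ be $\tau$-invariant sets, $\Lambda$ compact and $O$ open. Suppose that no path in $O$ joins $\overline{Y_a}$ to $Y\setminus Y_b$. Then there is a $\tau$-invariant open set $W$ with $\overline{Y_a}\subset W\Subset Y_b$ and $\partial W\cap\Lambda=\emptyset$.
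\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the part of $\Lambda$ lying in those components of $O$ which meet $\overline{Y_a}$. Both $\Lambda_0$ and $\Lambda\setminus\Lambda_0$ are compact. The compact set $\overline{Y_a}\cup\Lambda_0$ lies in $Y_b$ and misses $\Lambda\setminus\Lambda_0$. Let $W$ be a small metric neighborhood of it.
\end{proof}

\subsection{Sequences of paths}\label{subsec:seq}
Several proofs proceed by contradiction along a sequence of paths. Let $I_\nu$, $\nu\in\NN$, be compact intervals. A \emph{quantity} $y$ is a sequence of continuous maps $y_\nu\colon I_\nu\to\CC^r$, and its oscillation is the sequence of diameters of $y_\nu(I_\nu)$. We suppress the index $\nu$. All limits are taken as $\nu\to\infty$, uniformly on $I_\nu$. We say that
\begin{itemize}
\item $y$ is \emph{tame} if its oscillation is bounded, and \emph{frozen} if it tends to $0$;
\item $y$ \emph{moves} if its oscillation is bounded away from $0$;
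\item $y$ is \emph{real} if $\im y\to0$, and \emph{nonreal} if $|\im y|$ is bounded away from $0$.
\end{itemize}
To \emph{shrink} means to pass to a subsequence and to subintervals. Shrinking preserves all these properties except moving. If $y$ moves and $c>0$ is small, then any given points of the $I_\nu$ lie in subintervals on which $y$ has oscillation exactly $c$.

\section{The flat model}\label{sec:flat}

Fix $D\ge10$ and let $S=\{\zeta\in\CC^{2n}:|\im\zeta|<D\}$. We write $\zeta=(z^1,\dots,z^n)$ and call the $z^j\in\CC^2$ the \emph{components} of $\zeta$. On $\CC^2$ we use coordinates $(q,p)$, and Hamilton's equations read $\dot q=h_p$, $\dot p=-h_q$.

\subsection{Shears}
Let $k$ be the $2\pi$-periodic function given by $k(x)=10D\max(0,\frac12-|x|)$ for $|x|\le\pi$. For $l=1,2,3$ put
\[
k_l(x)=k(x-2l),\qquad q_l=q+lp .
\]
The functions $k_l$ have disjoint supports. Each has peaks of height $5D$ and is convex between consecutive peaks.

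For every $K\in\NN$ we choose $\ell=\ell(K)\ge K$ and entire $2\pi\ell$-periodic functions $\kappa_l$, real on $\RR$, such that for $|\im p|<D$
\begin{equation}\label{eq:kappa}
\re\kappa_l(p)\ge\frac1K,\qquad |\kappa_l(p)-k_l(\re p/\ell)|\le\frac3K,\qquad|\kappa_l'(p)|\le\frac1K .
\end{equation}
To this end, take a trigonometric polynomial within $1/(2K)$ of $k_l+2/K$ and evaluate it at $p/\ell$ with $\ell$ large. Let $N=N(K)\ge K^2\ell$. A further lower bound for $N$ will be imposed in Proposition~\ref{prop:words}. Put $\delta=e^{-N/K}$ and
\[
h_l(q,p)=\frac1N\,e^{-N\kappa_l(p)}\cos(Nq_l).
\]
We also write $h_l(\zeta)=\sum_jh_l(z^j)$; this function is bounded on $S$.

An \emph{$l$-jump} of \emph{amplitude} $a\in[0,1]$ is a trajectory of the Hamiltonian $\pm ah_l$, over the time interval $[0,1]$, which stays in $\{z\in\CC^2:|\im z|<D\}$.

\begin{lemma}\label{lem:jump}
Consider an $l$-jump from $z$ to $z'$. Put $t=p(z')-p(z)$ and
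\[
\lambda=|\im q_l|-k_l(\re p/\ell)+N^{-1}\log a .
\]
The following holds uniformly as $K\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item $|q_l(z')-q_l(z)|\le o(1)(1+|t|)$.
\item Along the jump $\lambda\le o(1)$. If $|t|\ge\sqrt\delta$, then $\lambda=o(1)$.
\item If $|t|\ge\sqrt\delta$, then $\im q_l$ has a constant sign $\sigma=\pm1$ along the jump, and $w=-i\sigma q_l-\kappa_l(p)$ satisfies $ae^{Nw}=\mp2i\sigma t\,(1+o(1))$.
\item Along the jump, each of $|\im p|$ and $|\im q_l|$ exceeds the larger of its two end values by at most $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By time reversal we may take the Hamiltonian $+ah_l$. The coordinates $(q_l,p)$ are symplectic, $E=ae^{-N\kappa_l(p)}\cos Nq_l$ is conserved, and
\[
\dot q_l=-\kappa_l'(p)E,\qquad\dot p=ae^{-N\kappa_l(p)}\sin Nq_l .
\]
We have $|e^{-N\kappa_l}|\le\delta$. Thus, at a point where $\sigma\im q_l\ge0$,
\begin{equation}\label{eq:E}
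2E=ae^{Nw}+O(\delta),\qquad\dot p=i\sigma E+O(\delta).
\end{equation}
If $|E|>\delta$, then $q_l$ is never real, so $\sigma$ is constant. In any case $|E|=|t|+O(\delta)$ and $p(s)=p(0)+st+O(\delta)$. This gives (i) and (iii). Note that $\lambda=N^{-1}\log|ae^{Nw}|+o(1)$ by \eqref{eq:kappa}.

If $|t|<\sqrt\delta$, then the jump has length $o(1)$, and $|ae^{Nw}|\le1$ by \eqref{eq:E}. So (ii) and (iv) hold in this case.

Let $|t|\ge\sqrt\delta$. By (iii), $\lambda=N^{-1}\log|t|+o(1)\ge-o(1)$. Since $a\le1$ and $|\im q_l|<4D$, we get $k_l(\re p/\ell)<5D$ along the jump. Hence $\re p/\ell$ stays between two consecutive peaks, and $|t|\le2\pi\ell+2D$. It follows that $\lambda=o(1)$. Now (iv) follows from $\lambda=o(1)$, the formula for $p(s)$, and the convexity of $k_l$ between its peaks.
\end{proof}

We now use the language of Section~\ref{subsec:seq}. For quantities $z,z'$ with values in $\CC^2$ we write $z\jump{l}z'$ if they differ by $o(1)$ from the two ends of continuous families of $l$-jumps, with $K=K_\nu\to\infty$. We require that the amplitude $a$ is constant on each $I_\nu$, or else that $N^{-1}\log a\to0$. This relation is symmetric.

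\begin{lemma}\label{lem:freeze}
Let $z\jump{l}z'$, where $z$ is tame, and put $t=p(z')-p(z)$.
\begin{enumerate}[label=(\roman*)]
\item If $t$ is bounded away from a closed ray issuing from $0$, then $q_l(z)$ is frozen.
\item If $z$ is nonreal and $z'$ is real, then $q_l(z)$ is frozen.
\item Let $z$ and $z'$ be entries of a tame moving tuple $Z$. Then we can shrink so that $Z$ still moves, and either $z'-z\to0$, or both $q_l(z)$ and $q_l(z')$ are frozen.
\end{enumerate}
\end{lemma}

\begin{proof}
Whenever $t$ is bounded away from $0$, Lemma~\ref{lem:jump}(ii) gives
\[
|\im q_l(z)|=k_l(\re p(z)/\ell)-N^{-1}\log a+o(1).
\]
The right-hand side is frozen, because $z$ is tame and $\ell\to\infty$. The sign $\sigma$ is constant on $I_\nu$, so $\im q_l(z)$ is frozen.

(i) The argument of $t$ has a continuous branch with oscillation at most $2\pi$. By Lemma~\ref{lem:jump}(iii), $\im w$ has oscillation $O(1/N)$. As $\im\kappa_l\to0$, the quantity $\re q_l(z)$ is frozen as well.

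(ii) By Lemma~\ref{lem:jump}(i), $t$ is bounded away from $0$. It suffices to treat subsequences along which $\im q_l(z)$ tends to a constant $c$. If $c=0$, then $\im p(z)$, and hence $\im t$, is bounded away from $0$. If $c\neq0$, then $|t|\to\infty$ by Lemma~\ref{lem:jump}(i), while $\im t$ is bounded. In both cases (i) applies.

(iii) If $t\to0$, then $z'-z\to0$. Otherwise, along a subsequence, there are parameters at which $|t|\ge c>0$ and $t/|t|$ converges. Shrink to intervals around them on which $Z$ has a fixed oscillation at most $c/4$. Then (i) applies to $z$ and to $z'$.
\end{proof}

A \emph{block} consists of quantities $\zeta_0,\dots,\zeta_3$ with values in $\{|\im\zeta|\le1\}$ such that $z^j_{l-1}\jump{l}z^j_l$ for all $j$ and $l=1,2,3$. It is \emph{full} if the amplitudes are bounded away from $0$. We also allow the three shears to occur in the reverse order, and then renumber them. This is harmless: about their order we only use that the $k_l$ have disjoint supports and that $q_m-q_l$ is a nonzero real multiple of $p$ for $m\neq l$.

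\begin{lemma}\label{lem:full}
Let $z_0,\dots,z_3$ be the $j$-th components of a full block. Suppose that $z_0$ is tame and nonreal, and moves. Then we can shrink so that $z_0$ still moves and one of the $q_l(z_0)$ is frozen.
\end{lemma}

\begin{proof}
Call $z_r$ \emph{free} if it is tame and moves, and there is no shrinking after which $z_r$ still moves and $q_l(z_r)$ is frozen for some $l>r$. Freeness survives every shrinking after which $z_r$ still moves. Suppose that $z_0$ is free.

Along a subsequence, $k_m(\re p(z_0)/\ell)\to0$ for two of the three indices $m$. Since $z_0$ is nonreal, for one of these two indices and a suitable sign $\varsigma$ we can shrink so that the following holds for $r=0$:
\begin{enumerate}
\item[$(*_r)$] $z_r$ is free, $z_r-z_0$ is bounded, and $\varsigma\im q_m(z_r)\ge c_r$ for a constant $c_r>0$.
\end{enumerate}
Statement $(*_{m-1})$ contradicts Lemma~\ref{lem:jump}(ii), because the block is full. So it suffices to show that $(*_r)$ implies $(*_l)$ after shrinking, where $l=r+1<m$.

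Let $t=p(z_l)-p(z_r)$ and $q_m-q_l=\beta p$. Let $P$ be the closed half of the imaginary axis on which $\varsigma\beta\im t\ge0$. Since $q_l(z_r)$ is not frozen, Lemma~\ref{lem:freeze}(i) provides, along a subsequence, parameters at which the distance from $t$ to $P$ tends to $0$. There $t$ is bounded, as $\im t$ is bounded. By Lemma~\ref{lem:jump}(i), at these parameters $z_l-z_r$ is bounded and $\varsigma\im q_m(z_l)\ge c_r-o(1)$. Shrink to intervals around them on which $Z=(z_r,z_l)$ has a small fixed oscillation. Then the last two assertions of $(*_l)$ hold.

Now apply Lemma~\ref{lem:freeze}(iii). If $z_l-z_r\to0$, then $z_l$ is free. Otherwise $q_l(z_r)$ and $q_l(z_l)$ are frozen. Then $z_r$ is frozen, since it was free, and therefore $z_l$ moves. Any two of the forms $q_1,q_2,q_3$ are independent, so $z_l$ is again free.
\end{proof}

\subsection{Generic links}
Take the closure of the real trigonometric polynomials in the space of bounded holomorphic functions on $S$. Let $\mathcal B$ be the separable real Banach space of continuous maps from $[0,1]$ to this closure, and let $\mathcal B_\varepsilon$ be its open $\varepsilon$-ball. For $g\in\mathcal B_\varepsilon$ and $0<c<2$, let $G^c$ be the time-one map of the Hamiltonian $cg$. We take $\varepsilon$ so small that the maps $(G^c)^{\pm1}$ are defined on $\{|\im\zeta|<2\}$, and that $(G^c)^{\pm1}-\id$ is bounded by $\frac12$ and $\frac12$-Lipschitz there. These maps commute with conjugation and with translations by $2\pi\ZZ^{2n}$.

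Given $g_1,\dots,g_L\in\mathcal B_\varepsilon$, a \emph{link} is a map
\[
\Psi=(G_{s'}^{c'})^{\pm1}\circ A\circ(G_s^{c})^{\pm1},
\]
where $A$ is an invertible real affine map and the two signs are arbitrary. It is defined where the arguments of both outer factors satisfy $|\im\zeta|<2$. Links $\Psi_1,\dots,\Psi_m$ are \emph{independent} if the $2m$ indices $s,s'$ occurring in them are distinct.

\begin{lemma}\label{lem:generic}
For a residual set of $(g_1,\dots,g_L)\in\mathcal B_\varepsilon^L$ the following holds. Let $\Psi_1,\dots,\Psi_m$, $m\ge1$, be independent links, and let $\gamma_i\colon(-1,1)\to\CC^{2n}\setminus\RR^{2n}$ be nonconstant real analytic arcs in their domains. Then the arc
\[
(\gamma_1,\Psi_1\circ\gamma_1,\dots,\gamma_m,\Psi_m\circ\gamma_m)
\]
does not lie in a real affine subspace of $(\CC^{2n})^{2m}$ of dimension $4nm$.
\end{lemma}

\begin{proof}
Fix $m$, the indices, the signs, and a real coordinate function on $(\CC^{2n})^{2m}$. There are finitely many such choices. After restricting and reparametrizing a forbidden arc, we may assume that all $\gamma_i$ are immersed and that the chosen coordinate has derivative $1$ along the arc.

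Let $\mathcal P_r$ be the manifold of the following data: the affine maps and the numbers $c,c'$ in the links; a real affine subspace $E$ of dimension $4nm$; and the $r$-jet at $0$ of an arc $(\gamma_i,\hat\gamma_i)_{i\le m}$ in $E$, normalized as above, with $\gamma_i(0)\notin\RR^{2n}$. Then $\dim\mathcal P_r=d+(4nm-1)r$, where $d$ does not depend on $r$. On an open subset of $\mathcal B_\varepsilon^L\times\mathcal P_r$ we have the smooth map
\[
\mathcal F=\big(j^r_0(\Psi_i\circ\gamma_i-\hat\gamma_i)\big)_{i\le m}\in\RR^{4nm(r+1)},
\]
and a forbidden arc gives a zero of $\mathcal F$. We show below that $\mathcal F$ is a submersion. For $r>d$ the projection $\mathcal F^{-1}(0)\to\mathcal B_\varepsilon^L$ is then a smooth Fredholm map of negative index between separable Banach manifolds. By the Sard--Smale theorem \cite{Sma} its image is meagre, which proves the lemma.

By independence it suffices to treat one link $\Psi$ and one arc $\gamma$, and to vary the last factor of $\Psi$. The inverse of $G^c$ is the time-one map of the reversed Hamiltonian, so we may assume that this factor has exponent $+1$. Vary its Hamiltonian by a real trigonometric polynomial $f$, multiplied by a function of time which has integral $1$ and is concentrated near time $1$. In the limit, the variation of $j_0^r(\Psi\circ\gamma)$ is $c'j^r_0(X_f\circ\beta)$, where $\beta=\Psi\circ\gamma$ and $X_f$ is the Hamiltonian vector field. The image of the differential is finite dimensional, so it contains this limit.

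It remains to see that every $r$-jet of a vector field along $\beta$ arises in this way. We may take $\beta$ analytic. It is immersed, so in suitable holomorphic coordinates $x$ its complexification is the first axis. Any $1$-form $\sum_i a_i(x_1)\,dx_i$ along this axis is the differential of the germ $\int a_1\,dx_1+\sum_{i>1}a_i(x_1)x_i$. The points $\beta(0)$ and $\overline{\beta(0)}$ are distinct in $\CC^{2n}/2\pi\ZZ^{2n}\cong(\CC^*)^{2n}$. Hence some trigonometric polynomial $P$ has the $(r+1)$-jet of this germ at $\beta(0)$ and zero $(r+1)$-jet at $\overline{\beta(0)}$. Take $f(\zeta)=P(\zeta)+\overline{P(\bar\zeta)}$.
\end{proof}

\subsection{Rigidity of chains}
Fix $g_1,\dots,g_L$ as in Lemma~\ref{lem:generic}. A \emph{chain} consists of blocks $(\zeta_{i,0},\dots,\zeta_{i,3})$, $i=0,\dots,m$, such that
\[
\zeta_{i,0}=\Psi_i(\omega_i)+o(1),\qquad\omega_i:=\zeta_{i-1,3},\qquad i=1,\dots,m .
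\]
Here the $\Psi_i$ are independent links depending on $\nu$. Their indices and signs are fixed, the numbers $c,c'$ converge in $(0,2)$, and the linear parts of the affine maps converge in $\mathrm{GL}_{2n}(\RR)$. The translation parts are arbitrary, and different blocks may have different sequences $K_\nu$. The links are uniformly bi-Lipschitz and commute with conjugation. So $\omega_i$ has any of the five properties in Section~\ref{subsec:seq} if and only if $\zeta_{i,0}$ has it.

\begin{proposition}\label{prop:rigid}
Consider a chain.
\begin{enumerate}[label=(\alph*)]
\item If the first and the last block are full, then no $\omega_i$ is nonreal and moves.
\item If $\zeta_{0,0}$ and $\zeta_{m,3}$ are real, then no $\omega_i$ and no component $z^j_{i,r}$ is nonreal and moves.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a block \emph{inner} unless we are in case (a) and it is the first or the last one. Consider the finite list consisting of all $\omega_i$ and all components $z^j_{i,r}$ of inner blocks. Suppose that some member of the list is nonreal and moves.

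\textbf{Step 1}: Among all shrinkings, and all subsets $\mathcal S$ of the list whose members are nonreal and include a moving one, choose one with $\mathcal S$ as large as possible.

Then every member $y\notin\mathcal S$ is real. Indeed, otherwise $|\im y|\ge2c>0$ at some parameters along a subsequence. Take the maximal intervals around them on which $|\im y|\ge c$. Along a further subsequence, either these are the whole intervals, or $y$ moves on them. In both cases we could add $y$ to $\mathcal S$.

Let $Z$ be the tuple of all members of $\mathcal S$. We shrink so that $Z$ is tame and moves. All further shrinkings will keep $Z$ moving.

\textbf{Step 2}: Apply Lemma~\ref{lem:freeze}(ii) and (iii) to the jumps of the inner blocks, one after another. Afterwards, whenever $z\jump{l}z'$ is such a jump and $z\in\mathcal S$, either $z'-z\to0$, in which case $z'\in\mathcal S$, or $q_l(z)$ is frozen.

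Let $z=z^j_{i,r}\in\mathcal S$. Following the jumps to the right, we find that $z=z^j_{i,3}+o(1)$ or that $q_l(z)$ is frozen for some $l>r$. Following them to the left, we find that $z=z^j_{i,0}+o(1)$ or that $q_l(z)$ is frozen for some $l\le r$. If two of the forms $q_l(z)$ are frozen, then $z$ is frozen. Hence a moving component in $\mathcal S$ agrees, up to $o(1)$, with a component of some $\omega_i$ or $\Psi_i(\omega_i)$; recall that in case (b) the two ends of the chain are real. Since $Z$ moves, we conclude that along a subsequence \emph{some $\omega_i\in\mathcal S$ moves}.

Call a component $z$ \emph{confined} if it is real or one of the $q_l(z)$ is frozen. We have also shown, for every inner block and every $j$:
\begin{equation}\label{eq:alt}
\begin{gathered}
\text{either $z^j_{i,0}$ and $z^j_{i,3}$ are both confined,}\\
\text{or both are nonreal and $z^j_{i,3}-z^j_{i,0}\to0$.}
\end{gathered}
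\end{equation}

In case (a) we can shrink so that all components of $\zeta_{0,3}$ and $\zeta_{m,0}$ are confined as well. Indeed, suppose that such a component $z$ is not real. Then the corresponding $\omega_1$ or $\omega_m$ belongs to $\mathcal S$, so $z$ is a Lipschitz function of $Z$ up to $o(1)$. Shrinking to suitable intervals on which $Z$ has a small fixed oscillation, we make $z$ nonreal. If $z$ is not frozen, we apply Lemma~\ref{lem:full} along a subsequence. As $z$ still moves, so does $Z$.

\textbf{Step 3}: For each $\omega_i\in\mathcal S$, subtract vectors in $2\pi\ZZ^{2n}$ from $\omega_i$ and from $\zeta_{i,0}$ to make both bounded. This changes only the translation part of $\Psi_i$, which becomes bounded. Along a subsequence, these links converge to links, again denoted by $\Psi_i$, and the images of the tuple $(\omega_i)_{\omega_i\in\mathcal S}$ converge in the Hausdorff metric to a continuum with more than one point.

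In the limit, a confined component lies in a fixed real affine plane of $\CC^2$, namely $\RR^2$ or a complex line. The second alternative in \eqref{eq:alt} becomes an equation $z^j_{i,3}-z^j_{i,0}=\mathrm{const}$. Together with $\zeta_{i,0}=\Psi_i(\omega_i)$, these conditions define a real analytic subset of the open set where all the $\omega_i\in\mathcal S$ lie in the domains of the links and outside $\RR^{2n}$. This subset contains our continuum, and therefore a nonconstant real analytic arc $(\gamma_i)_{\omega_i\in\mathcal S}$.

Choose a maximal run of consecutive indices $i_0,\dots,i_1$ with $\omega_i\in\mathcal S$ and $\gamma_i$ nonconstant, and let $m'$ be its length. By Step 2 and maximality, each component of $\gamma_{i_0}$ is constant or lies in a real affine plane. The same holds for $\Psi_{i_1}\circ\gamma_{i_1}$. For $i_0\le i<i_1$, the pair of $j$-th components of $\Psi_i\circ\gamma_i$ and $\gamma_{i+1}$ lies in a real affine subspace of dimension $4$, by \eqref{eq:alt}. Hence $(\gamma_i,\Psi_i\circ\gamma_i)_{i_0\le i\le i_1}$ lies in a real affine subspace of dimension
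\[
2n+4n(m'-1)+2n=4nm'.
\]
This contradicts Lemma~\ref{lem:generic}.
\end{proof}

\section{Filters}\label{sec:filters}

\subsection{Construction}
Call a bivector field $\pi$ on $M$ \emph{admissible} in the following cases: $\alpha=0$; or $\alpha$ is a volume form and $\iota_\pi\alpha$ is exact; or $\alpha$ is symplectic and $\pi$ is its Poisson bivector. Then $\pi(\cdot,dF)$ is an exact vector field for every function $F$.

Choose finitely many open sets $U_\mu\subset M$, smooth maps $\phi_\mu\colon M\to\RR^{2n}$ and admissible bivector fields $\pi_\mu$ such that, near $\overline{U_\mu}$, the map $\phi_\mu$ is a chart in which $\pi_\mu$ is the standard Poisson bivector. For a volume form, take a chart in which it is constant, and cut off a primitive of its contraction with the standard bivector. We require that the $U_\mu$ cover $M$. Choose smooth functions $\chi_\mu,\chi_\mu'\colon M\to[0,1]$ supported in $U_\mu$ such that $\sum\chi_\mu>0$ and $\chi_\mu'=1$ near the support of $\chi_\mu$.

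After a dilation of $\RR^Q$, there is $C_0>1$ such that for nonzero tangent vectors $v$
\[
|d\phi_\mu(v)|<|v|\ \text{ on }M,\qquad|v|<C_0|d\phi_\mu(v)|\ \text{ on }\overline{U_\mu}.
\]
Put $C_1=10nC_0$, and use Section~\ref{sec:flat} with $D=3C_1$. Fix a family of Hamiltonians
\[
g_{\theta,\mu,\pm}\in\mathcal B_\varepsilon,\qquad\theta=1,\dots,7,
\]
as in Lemma~\ref{lem:generic}. The number $\varepsilon$ is small in terms of the above data only; see Proposition~\ref{prop:words}.

For each $K$ we will choose real analytic $C^2$-approximations $\tilde\phi_\mu,\tilde\pi_\mu,\tilde\chi_\mu,\tilde\chi'_\mu$ of these data, with $\tilde\pi_\mu$ admissible, and a number $R(K)>0$. The errors of approximation and $R(K)$ tend to $0$ as $K\to\infty$. For $0<R\le R(K)$ put $\zeta_\mu=\tilde\phi_\mu/R$ and consider the vector fields
\begin{equation}\label{eq:V}
V=R^2\,\tilde\pi_\mu\big(\cdot\,,d(\tilde\chi\cdot h\circ\zeta_\mu)\big),
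\end{equation}
where $(h,\chi)$ is either $(h_l,\chi_\mu)$ or $(g_{\theta,\mu,\pm},\chi'_\mu)$. They extend holomorphically to $Y_{3C_1R}$.

A \emph{step} is the time-one map of such a field, restricted to the open set of points whose trajectories stay in $Y_{2C_1R}$, or the inverse of such a map. We call it a \emph{shear} if $h=h_l$ and a \emph{twist} otherwise. A step is a biholomorphism between neighborhoods of $M$. It commutes with $\tau$, preserves $\alpha$, and restricts to an element of $\ex(M)$.

\begin{definition}
The \emph{filter} $T$ of \emph{type} $\theta$, \emph{quality} $K$ and \emph{scale} $R\le R(K)$ is the finite sequence of steps obtained by taking, for each $\mu$ in turn, the five steps with Hamiltonians
\[
g_{\theta,\mu,-},\quad h_1,\quad h_2,\quad h_3,\quad g_{\theta,\mu,+}.
\]
The reversed sequence $T^{-1}$ of inverse steps is also called a filter of this type, quality and scale. An \emph{orbit} of a filter is a sequence of points, each obtained from the previous one by the corresponding step. The \emph{height} of a point $x$ is $|\im x|/R$.
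\end{definition}

\begin{lemma}\label{lem:transplant}
For large $K$, the approximations and $R(K)$ can be chosen so that the following holds for all $R\le R(K)$. The constant $C$ does not depend on $\varepsilon,K,N,R$, and $L_K$ does not depend on $R$.
\begin{enumerate}[label=(\roman*)]
\item On $Y_{\sqrt R}$, the first two derivatives of $\tilde\phi_\mu$ are bounded by $C$, and $|\im\zeta_\mu(x)|\le|\im x|/R$. Within distance $R^{2/3}$ of $U_\mu$ we also have $|\im x|/R\le C_0|\im\zeta_\mu(x)|$.
\item On $Y_{2C_1R}$, the field $V$ is $L_K$-Lipschitz and $|V|\le L_KR$. For a twist one may replace $L_K$ by $C\varepsilon$. For a shear, $|V|\le CRe^{-N/(2K)}$ on $Y_{R/(8K)}$. The trajectories along an orbit of a filter have total length at most $\frac12R^{2/3}$.
\item Let $x(s)$ be a trajectory of a step, and let $b\in M$ with $|x(0)-b|\le R^{2/3}$. If $b\in U_\mu$, then the trajectory of the Hamiltonian $\chi(b)h$ (reversed, for an inverse step) starting at $\zeta_\mu(x(0))$ exists in $S$ and stays within $1/K$ of $\zeta_\mu(x(s))$. If $\chi(b)=0$, then $x(s)$ has length at most $R/K$.
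\item If both ends of a trajectory of a step have height at most $1$, then all its points have height at most $C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose the approximations and then $R(K)$. Assertion (i) follows from the inequalities for $d\phi_\mu$, applied to $\tilde\phi_\mu(x)-\tilde\phi_\mu(\bar x)$.

For (ii), write \eqref{eq:V} as
\[
V=R\,\tilde\chi\,\tilde\pi_\mu(\cdot\,,dh\circ d\tilde\phi_\mu)+R^2h\,\tilde\pi_\mu(\cdot\,,d\tilde\chi),
\]
where $h$ and $dh$ are evaluated at $\zeta_\mu$, and use the Cauchy estimates. On $Y_{R/(8K)}$ we have $|\im q_l|\le1/(2K)$ in each component, so $h_l$ and $dh_l$ are $O(e^{-N/(2K)})$ by \eqref{eq:kappa}.

For (iii), note that $K$ and hence the finitely many Hamiltonians $h$ are fixed. Their vector fields $X_h$ are bounded and Lipschitz on $\{|\im\zeta|\le\frac52C_1\}$. If $b\in U_\mu$, the above formula shows that $d\zeta_\mu(V)-\chi(b)X_h(\zeta_\mu)$ is as small as we like along the trajectory, once the approximations are close and $R$ is small. Now apply Gronwall's inequality. If $\chi(b)=0$, the formula shows in the same way that $|V|/R$ is as small as we like.

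For (iv), let $b$ be the point of $M$ nearest to $x(0)$. If $b\notin U_\mu$, then $\chi(b)=0$ and (iii) suffices. Let $b\in U_\mu$. For a shear, (iii) and Lemma~\ref{lem:jump}(iv) give $|\im p|\le1+o(1)$ and $|\im q_l|\le4+o(1)$ in each component, hence $|\im\zeta_\mu|\le8n$. For a twist this bound is clear. The claim follows from (i).
\end{proof}

For a filter $T$, let $O_T(\lambda)$ be the set of initial points of orbits all of whose points have height less than $\lambda$. Let $F_T$ be the set of initial points of orbits all of whose points have height at most $\frac12$. These sets are $\tau$-invariant, $O_T(\lambda)$ is open, and $F_T$ is compact by Lemma~\ref{lem:transplant}(iv).

\subsection{From filters to chains}\label{subsec:chains}
Consider a sequence of filters of fixed type and direction, with $K\to\infty$, and for each of them a path of orbits with all heights at most $1$. The points between consecutive groups of five steps, together with the two end points, are called \emph{joints}.

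Suppose that $x/R$ is tame for one of the points $x$ of the orbit. Then all points of all orbits on the $\nu$-th path lie within $R^{2/3}$ of a single point $b_\nu\in M$. We pass to a subsequence with $b_\nu\to b$, and call $\mu$ \emph{visible} if $\chi'_\mu(b)>0$. Lemma~\ref{lem:transplant}(iii) gives the following description.

If $\mu$ is not visible, then $\chi_\mu(b_\nu)=0$ for large $\nu$ and $\chi'_\mu(b_\nu)\to0$. So its five steps displace points by $o(R)$.

If $\mu$ is visible, then the $\zeta_\mu$-coordinates of the four points before, between and after its three shears form a block of amplitude $\chi_\mu(b_\nu)$. This block is full if $\chi_\mu(b)>0$, which happens for at least one $\mu$. In these coordinates the two twists are $(G^c)^{\pm1}+o(1)$, with $c=\chi'_\mu(b_\nu)$.

By Taylor's formula, the coordinates $\zeta_\mu$ and $\zeta_{\mu'}$ of two visible indices are related by a real affine map, up to an error $O(R^{1/3})$. Its linear part converges to $d\phi_{\mu'}\circ(d\phi_\mu)^{-1}$ at $b$. Thus consecutive visible blocks are joined by links, and \emph{the visible blocks form a chain}. If $y$ is a joint between two consecutive visible blocks, then $y/R$ is nonreal, respectively moves, if and only if the same holds for the corresponding $\omega_i$.

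\begin{proposition}\label{prop:two}
Let $f$ be a real analytic diffeomorphism of $M$ and let $\eta>0$. There is $K_*$ with the following property. If $T,T'$ are filters of different types and of qualities at least $K_*$, whose scales satisfy $\frac12\le R'/R\le2$, then every path in
\[
\big(O_T(1)\cap f^{-1}(O_{T'}(1))\big)\setminus Y_{\eta R}
\]
has diameter less than $\eta R$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of such paths $x$, of diameter exactly $\eta R$, with both qualities tending to infinity. We may assume that the types and directions are fixed and that $R'/R$ converges. The orbits of $x$ under $T$ and of $f(x)$ under $T'$ give two chains, with base points $b$ and $f(b)$.

Read the first chain backwards. By Taylor's formula for $f$, its last block is joined to the first block of the second chain by a link. All links are independent, because the types differ. Choose a full block in each of the two chains and discard the blocks beyond them. We obtain a chain as in Proposition~\ref{prop:rigid}(a). But $x/R$ is nonreal and moves, and hence so does the corresponding $\omega_i$. This is a contradiction.
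\end{proof}

\begin{proposition}\label{prop:one}
There are $\eta\in(0,\frac14)$ and $K_0$ with the following property. Consider a path of orbits of a filter of quality at least $K_0$, along which all heights are less than $1$ and both end points have height less than $2\eta$. Then no point of the orbit has height at most $\eta$ at one parameter and at least $\frac12$ at another.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\eta\to0$ and $K\to\infty$. We may fix the type, the direction, and the position of the offending point $x$ in the orbit. The end points, divided by $R$, are real. Put $c=1/(4C_0)$, and shrink so that the range of the height of $x$ is exactly $[c,\frac12]$. Then $x/R$ is nonreal and moves.

If $x$ stays within $R^{2/3}$ of $U_\mu$, then $|\im\zeta_\mu(x)|$ takes a value at most $c$ and a value at least $2c$. After shrinking, a component of $\zeta_\mu(x)$ is then nonreal and moves. By Proposition~\ref{prop:rigid}(b),
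\begin{equation}\label{eq:noblock}
\zeta_\mu(x)\text{ cannot belong to a block of a chain with real ends.}
\end{equation}

\textbf{Case 1}: There is a joint $y$ such that $y/R$ is not real. Pass to a subsequence along which the maximal height of $y$ is bounded away from $0$.

If $y/R$ were not frozen, we could shrink so that it is tame and nonreal, and moves. Section~\ref{subsec:chains} would then give a chain with real ends. The joint $y$ would lie between two visible blocks, since it is not within $o(R)$ of an end point. This contradicts Proposition~\ref{prop:rigid}(b).

So $y/R$ is frozen, and Section~\ref{subsec:chains} gives a chain with real ends on the whole parameter intervals. By \eqref{eq:noblock}, $x$ does not belong to a visible block. Hence $x$ is within $o(R)$ of a joint between two visible blocks. This again contradicts Proposition~\ref{prop:rigid}(b).

\textbf{Case 2}: All joints, divided by $R$, are real. Twists are uniformly Lipschitz, so the same holds for the points adjacent to the joints. Thus $x$ lies between two shears belonging to some index $\mu$.

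Let $b$ be the point of $M$ nearest to the preceding joint, and put $a=\chi_\mu(b)$. Both now depend on the parameter. As $x$ has height at least $c$, Lemma~\ref{lem:transplant}(iii) forces $a>0$ throughout. Hence $b\in U_\mu$, and the three shears are approximated by continuous families of jumps of amplitude $a$.

At each parameter, one of these jumps has $|t|\ge\sqrt\delta$, for otherwise $x$ would have height $o(1)$. The first such jump starts at a point with imaginary part $o(1)$. By Lemma~\ref{lem:jump}(ii),
\[
0\ge N^{-1}\log a=k_l(\re p/\ell)+o(1)\ge-o(1).
\]
So $N^{-1}\log a\to0$, and the four points form a block. This is a chain with $m=0$ and real ends, contrary to \eqref{eq:noblock}.
\end{proof}

\section{Local approximation}\label{sec:local}

\subsection*{Words converging to the identity}
Define words in two letters by $u_0=u$, $v_0=v$ and
\[
u_{r+1}=u_rv_ru_r^{-2}v_r^{-1}u_r,\qquad v_{r+1}=v_ru_rv_r^{-2}u_r^{-1}v_r .
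\]
By induction no cancellation occurs, $u_r$ begins and ends with $u$, and $v_r$ begins and ends with $v$.

A pair $(u,v)$ of analytic diffeomorphisms of $M$ is \emph{$(\rho,e)$-small} if $u^{\pm1}$ and $v^{\pm1}$ extend to holomorphic maps $Y_\rho\to Y$ which displace points by at most $e$. The next lemma is a form of Ghys's estimate \cite{Ghy}.

\begin{lemma}\label{lem:ghys}
For every sufficiently small $\varepsilon_*>0$ the following holds. If $\rho\le\rho_0$ and $(u,v)$ is $(\rho,\varepsilon_*\rho)$-small, then $(u_r,v_r)$ is $(\rho/2,2^{-r}\varepsilon_*\rho)$-small. When the letters of $u_r^{\pm1}$ or $v_r^{\pm1}$ are applied one by one to a point of $Y_{\rho/4}$, it stays within $12\varepsilon_*\rho$ of its initial position.
\end{lemma}

\begin{proof}
Put $\rho_{(r)}=(1+2^{-r})\rho/2$ and $e_r=2^{-r}\varepsilon_*\rho$, and suppose that $(u_r,v_r)$ is $(\rho_{(r)},e_r)$-small. Six applications of $u_r^{\pm1},v_r^{\pm1}$ keep a point $x\in Y_{\rho_{(r+1)}}$ in the tube of radius $\rho_{(r)}-2^{-r}\rho/8$. There the displacements of these maps are $8C_Y\varepsilon_*$-Lipschitz. So the displacement of the composition at $x$ is the sum of the displacements of its factors at $x$, up to $O(\varepsilon_*e_r)$. In particular, mutually inverse maps have opposite displacements up to such an error.

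The exponent sums of $u_r$ and of $v_r$ in the new words vanish. Hence these words and their inverses displace $x$ by $O(\varepsilon_*e_r)$, which is at most $e_{r+1}$ for small $\varepsilon_*$. This proves the first claim.

An initial part of one of the words splits into at most six words $u_s^{\pm1},v_s^{\pm1}$ for each $s\le r$. Since $6\sum_se_s\le12\varepsilon_*\rho$, the second claim follows.
\end{proof}

\begin{proposition}\label{prop:words}
The numbers $\varepsilon$ and $N(K)$ can be chosen so that the following holds. Let $T_1,\dots,T_4$ be the filters of types $1,\dots,4$ with a common quality and scale. Put $u=T_2\circ T_1$ and $v=T_4\circ T_3$. Then $u_r\to\id$ in the $C^\infty$ topology on $M$.
\end{proposition}

\begin{proof}
Fix $\varepsilon_*$ as in Lemma~\ref{lem:ghys}, with $104\,C_Y\varepsilon_*\le1$. Let $\hat u,\hat v$ be obtained from $u,v$ by deleting all shears. By Lemma~\ref{lem:transplant}(ii) we can choose $\varepsilon$, independently of $K$ and $R$, so that each twist is $2$-Lipschitz, and the displacements of the twists in $\hat u$, or in $\hat v$, add up to at most $\varepsilon_*R$. Then $(\hat u,\hat v)$ is $(R,\varepsilon_*R)$-small.

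By Lemma~\ref{lem:ghys}, every initial sequence of twists in $\hat u_r^{\pm1}$ or $\hat v_r^{\pm1}$ displaces points of $Y_{R/4}$ by at most $13\varepsilon_*R$. It is therefore $2$-Lipschitz on $Y_{R/8}$. Put $\rho=R/(32K)$. It follows that points of $Y_\rho$ stay in $Y_{R/(16K)}$ while these words are applied.

Choose $r=r(K)$ with $2^{-r}\le1/(64K)$. Then $(\hat u_r,\hat v_r)$ is $(\rho,\varepsilon_*\rho/2)$-small. Now reinsert the shears. The number of steps depends only on $K$, and on $Y_{R/(8K)}$ each shear has speed at most $CRe^{-N/(2K)}$. If $N$ is large in terms of $K$ and $C$, then no intermediate point changes by more than $\varepsilon_*\rho/2$. So $(u_r,v_r)$ is $(\rho,\varepsilon_*\rho)$-small.

A second application of Lemma~\ref{lem:ghys} shows that $u_{r+s}\to\id$ uniformly on $Y_{\rho/2}$ as $s\to\infty$, and hence in $C^\infty$ on $M$.
\end{proof}

\begin{remark}
The choices are made in this order: the charts and cutoff functions; $\varepsilon$ and the $g_{\theta,\mu,\pm}$; then, for each $K$, the functions $\kappa_l$, the number $N$, the analytic approximations, and $R(K)$. There is no circularity, because the constant $C$ in Lemma~\ref{lem:transplant} depends only on the first of these.
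\end{remark}

\subsection*{Strings of filters}
From now on we fix $\eta$ and $K_0$ as in Proposition~\ref{prop:one}. We enlarge $K_0$ so that it also serves as $K_*$ in Proposition~\ref{prop:two} for $f=\id$ and the constant $\eta/4$. All filters will have quality at least $K_0$.

\begin{definition}
Let $T,T'$ be filters of scales $R,R'$, and let $f\in\diff_\alpha(M)$ be analytic. A \emph{gate} for $(T,f,T')$ is a $\tau$-invariant open neighborhood $W$ of $M$ such that $f$ extends to an injective holomorphic map on a tube containing $\overline W$, and
\[
\overline W\subset Y_{\eta R},\qquad f(\overline W)\subset Y_{\eta R'},\qquad\partial W\cap F_{T^{-1}}\cap f^{-1}(F_{T'})=\emptyset .
\]
A \emph{string} is a finite sequence $T^{(0)},f_1,T^{(1)},\dots,f_m,T^{(m)}$ of filters and maps, with a gate for each $(T^{(i-1)},f_i,T^{(i)})$. Its \emph{value} is the diffeomorphism of $M$ obtained by applying its members in this order.
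\end{definition}

If $T$ and $T'$ have different types and $\frac12\le R'/R\le2$, then $(T,\id,T')$ has a gate. This follows from Proposition~\ref{prop:two} and Lemma~\ref{lem:sep}, with the radii $\eta R/4$ and $\eta R/2$. We join such filters without further comment.

\begin{proposition}\label{prop:strings}
Let $R\le R(K_0)$. Consider strings made of filters of types at most $4$, whose first and last filters have scale $R$.
\begin{enumerate}[label=(\roman*)]
\item Every $\varphi\in\ex(M)$ is a $C^\infty$-limit of values of such strings, and these values can be taken in $\ex(M)$.
\item For every analytic $f\in\diff_\alpha(M)$ there is such a string with value in the coset $\ex(M)f$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $T_1,\dots,T_4$ of quality $K_0$ and scale $R$. Since the word $u_r$ is reduced, consecutive filters in it have different types. So $u_r$ is a string, which starts with $T_1$ and ends with $T_2$.

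By compactness, a gate for $(T_2,\id,T_1)$ is also a gate for $(T_2,f,T_1)$ whenever $f$ is sufficiently close to the identity on $Y_{\rho_0}$. By Lemma~\ref{lem:analytic}(i) we may assume that $\varphi$ is the time-one map of an exact vector field which is holomorphic on $Y$. Subdividing the time interval, we write $\varphi=f_m\circ\dots\circ f_1$, with all $f_i\in\ex(M)$ this close to the identity. Then
\[
u_r,\ f_1,\ u_r,\ \dots,\ f_m,\ u_r
\]
is a string for every $r$. The number $m$ does not depend on $r$, so its value tends to $\varphi$ by Proposition~\ref{prop:words}.

(ii) Let $f$ be injective and $L$-Lipschitz on a tube, with $L\ge1$, and put $\eta'=\eta/(2L)$. Choose $K\ge K_0$ as in Proposition~\ref{prop:two} for $f$ and $\eta'$, and a small scale $R'=2^{-m}R\le R(K)$. Let $T,T'$ be filters of types $3,4$, of quality $K$ and scale $R'$. Lemma~\ref{lem:sep}, with the radii $\eta'R'$ and $2\eta'R'$, gives a gate for $(T,f,T')$.

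In front of $T$ put filters of quality $K_0$ and scales $R,R/2,\dots,R'$, alternately of types $1$ and $2$. After $T'$ put such filters with increasing scales. All filters restrict to elements of the normal subgroup $\ex(M)$, so the value of this string lies in $\ex(M)f$.
\end{proof}

\section{Global approximation}\label{sec:global}

To realize infinitely many strings on one manifold, we must let them branch. This needs an additional argument, since a union of sets with small components may have large components.

\begin{lemma}\label{lem:tripod}
There are filters $T_5,T_6,T_7$ of types $5,6,7$, with a common scale $R\le R(K_0)$, and $\tau$-invariant open sets $M\subset W'\Subset W\Subset Y_{\eta R}$ such that
\[
\partial W'\cap F_{T_5}\cap(F_{T_6}\cup F_{T_7})=\emptyset,\qquad\partial W\cap F_{T_6}\cap F_{T_7}=\emptyset .
\]
\end{lemma}

\begin{proof}
Write $O_i=O_{T_i}$, and let $T_6$ have quality $K_0$. By Lemma~\ref{lem:transplant}(ii), (iv) and Gronwall's inequality, there is $d\in(0,\eta/4)$, independent of $R$, such that the $dR$-neighborhood of $O_6(\frac34)$ in $Y$ lies in $O_6(1)$. Give $T_5$ and $T_7$ a quality so large that Proposition~\ref{prop:two} applies to them with $f=\id$ and the constant $d/2$. Then choose a scale $R$ which is allowed for both qualities.

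Suppose that a path in
\[
O=O_5(\tfrac34)\cap\big(O_6(\tfrac34)\cup O_7(\tfrac34)\big)
\]
avoids $Y_{\eta R/4}$ and has diameter at least $\eta R/4$. By the choice of $K_0$ it is not contained in $O_6(1)$. So one of its points has distance at least $dR$ from $O_6(\frac34)$. A subpath of diameter $dR/2$ through this point lies in $O_5(1)\cap O_7(1)$, which is impossible.

Thus Lemma~\ref{lem:sep} applies to $O$ with the radii $\eta R/4$ and $\eta R/2$, and gives $W'$. Applied to $O_6(1)\cap O_7(1)$ with the radii $\eta R/2$ and $\eta R$, it gives $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: A graph of filters.} We picture a filter or a string as a path whose edges carry its steps and its maps $f_i$. Form a tripod from the data of Lemma~\ref{lem:tripod}: the filters $T_6$ and $T_7$ start at a vertex $c$, the filter $T_5$ starts at a vertex $c'$, and $c$ is joined to $c'$ by an edge carrying the identity.

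Take the infinite ladder with vertex set $\ZZ\times\{0,1\}$, in which every vertex has valence three. Replace each vertex by a copy of the tripod. Replace each edge by a string as in Proposition~\ref{prop:strings}, joined to the legs of the adjacent tripods by the identity and a gate. Call the resulting graph $\mathcal G$.

The two rails and one rung form a spanning tree of the ladder. For its edges we use strings consisting of a single filter. As base vertex $o$ we take the initial vertex of an edge in this part of $\mathcal G$ which carries a gate. The strings on the other rungs will be chosen in Step 4.

To each vertex $v$ of $\mathcal G$ we assign a $\tau$-invariant open set $W_v$ with $M\subset W_v\Subset Y$.
\begin{itemize}
\item In each tripod, $W_c=W$ and $W_{c'}=W'$.
\item The two ends of an edge carrying a map $f$ with a gate receive this gate and its image under $f$.
\item Let $v$ be an interior vertex of a filter of scale $R_v$. Consider the orbits of this filter with all heights at most $\frac12$ and both end points of height at most $\eta$. Their points at $v$ form a compact set $\Lambda_v$. By Proposition~\ref{prop:one} and Lemma~\ref{lem:sep} we can choose $W_v\Subset Y_{R_v/2}$ with $\partial W_v\cap\Lambda_v=\emptyset$.
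\end{itemize}

\textbf{Step 2: Orbits do not touch the boundary.} Let $\gamma=(v_0,\dots,v_m)$ be a reduced loop in $\mathcal G$ at $o$. An orbit along $\gamma$ is a sequence $x_0,\dots,x_m$ in which $x_i$ is the image of $x_{i-1}$ under the map carried by the oriented edge $(v_{i-1},v_i)$. We claim:
\begin{equation}\label{eq:isolate}
\text{if $x_0,x_m\in W_o$ and all $x_i\in\overline{W_{v_i}}$, then all $x_i\in W_{v_i}$.}
\end{equation}
Since $\gamma$ is reduced, it runs through the whole of every filter which it enters. There the heights are at most $\frac12$, and at most $\eta$ at both ends. So at an interior vertex $v$ of a filter the point lies in $\Lambda_v$, and hence not on $\partial W_v$.

Next, consider a passage through an edge with a gate for $(T,f,T')$. If this is the first or the last edge of $\gamma$, the claim at its two vertices follows from $x_0,x_m\in W_o$. Otherwise $\gamma$ runs through both adjacent filters. Then the point at the end of $T$ lies in $F_{T^{-1}}\cap f^{-1}(F_{T'})$, and hence in the gate.

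Finally, consider a passage through a tripod. If it uses the legs $T_6$ and $T_7$, the point at $c$ lies in $F_{T_6}\cap F_{T_7}$, and hence in $W$. Otherwise the common point at $c$ and $c'$ lies in $\overline{W'}\cap F_{T_5}\cap(F_{T_6}\cup F_{T_7})$, and hence in $W'\subset W$. This proves \eqref{eq:isolate}.

\textbf{Step 3: Gluing.} Let $\Gamma$ be the fundamental group of $\mathcal G$ at $o$, with $\beta\gamma$ denoting $\gamma$ followed by $\beta$. It is countable, and its elements are the reduced loops. For $\gamma\in\Gamma$, let $D_\gamma\subset W_o$ be the set of initial points of orbits along $\gamma$ with all $x_i\in W_{v_i}$, and put $s_\gamma(x_0)=x_m$.

The set $D_\gamma$ is an open neighborhood of $M$. The map $s_\gamma\colon D_\gamma\to D_{\gamma^{-1}}$ is biholomorphic with inverse $s_{\gamma^{-1}}$, commutes with $\tau$, and preserves $\alpha$. Cancelling a backtracking pair of edges turns an orbit into an orbit. Hence
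\begin{equation}\label{eq:partial}
x\in D_\gamma,\ s_\gamma(x)\in D_\beta\quad\Longrightarrow\quad x\in D_{\beta\gamma},\ s_{\beta\gamma}(x)=s_\beta(s_\gamma(x)).
\end{equation}
By Lemma~\ref{lem:transplant}(iv), the orbits along $\gamma$ with all $x_i\in\overline{W_{v_i}}$ form a compact set. Together with \eqref{eq:isolate}, this shows that the graph of $s_\gamma$ is closed in $W_o\times W_o$.

Define
\[
X=(\Gamma\times W_o)/\!\sim\,,\qquad(\beta\gamma,x)\sim(\beta,s_\gamma(x))\quad\text{for }x\in D_\gamma .
\]
By \eqref{eq:partial} this is an equivalence relation. Each $\{\beta\}\times W_o$ embeds as an open subset of $X$, and the transition maps are the $s_\gamma$. Their graphs are closed, so $X$ is Hausdorff. Thus $X$ is a second countable complex manifold, and $\alpha$ and $\tau$ descend to it.

A point $[\beta,x]$ is fixed by $\tau$ if and only if $x\in M$. All copies of $M$ are identified with each other, because $M\subset D_\gamma$ for every $\gamma$. So $X$ is a complexification of $(M,\alpha)$, with $M$ embedded by $x\mapsto[1,x]$.

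The group $\Gamma$ acts on $X$ by $\gamma\cdot[\beta,x]=[\gamma\beta,x]$. These maps belong to $\taut_\alpha(X)$, and the restriction of $\gamma$ to $M$ is $s_\gamma|_M$. We replace $X$ by its connected component containing $M$, and $\Gamma$ by its image in $\taut_\alpha(X)$.

\textbf{Step 4: Density.} Enumerate the rungs outside the spanning tree. The $i$-th one determines an element $\gamma_i\in\Gamma$ with
\[
\gamma_i|_M=\psi_i'\circ\sigma_i\circ\psi_i .
\]
Here $\sigma_i$ is the value of the string on this rung. The maps $\psi_i,\psi_i'\in\ex(M)$ come from the spanning tree and the tripods, so they do not depend on the strings still to be chosen.

Let $(\varphi_j)$ be a dense sequence in $\ex(M)$ in which every term occurs infinitely often. Let $(f_j)$ be a dense sequence of analytic elements of $\diff_\alpha(M)$; it exists by Lemma~\ref{lem:analytic}(ii). Fix a metric for the $C^\infty$ topology. By Proposition~\ref{prop:strings} we can choose the strings so that
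\[
\gamma_{2j}|_M\in\ex(M),\qquad\operatorname{dist}(\gamma_{2j}|_M,\varphi_j)<\frac1j,\qquad\gamma_{2j-1}|_M\in\ex(M)f_j .
\]
Then $\Gamma|_M\cap\ex(M)$ is dense in $\ex(M)$. The closure of $\Gamma|_M$ is a subgroup of $\diff_\alpha(M)$ which contains $\ex(M)$, and therefore contains every $f_j$. Hence it equals $\diff_\alpha(M)$.
\end{proof}

\end{document}
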